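# Transport in Dilute Soft Matter. Penetrable Spheres to All Sonine Orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** The transport coefficients of a dilute gas of penetrable spheres have been studied in the first Sonine approximation. Here their exact high-temperature behavior is derived, both for this model and for any bounded, piecewise smooth potential with sufficient decay. The shear viscosity, thermal conductivity, and self-diffusion coefficient are each proved to equal $T^{5/2}$ times a universal Stieltjes function, which sums all the logarithmic corrections. The potential enters only through two explicit constants. The relative error is $O(T^{-1/2})$ in general and $O(T^{-p})$, for any $p<1$, for penetrable spheres. The leading amplitudes exceed the first Sonine ones by more than 15%, 25%, and 18%, respectively. No finite Sonine order is asymptotically exact, although for penetrable spheres the Sonine sequence converges uniformly over all temperatures. Consequences for the Fourier and Couette flows are pointed out.

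## 1. Introduction

The Chapman–Enskog method [1] expresses the transport coefficients of a dilute gas through the inverse of the linearized collision operator. In practice the inverse is usually replaced by its first Sonine approximation, which for hard spheres (HS) is in error by only 2% or so. Much less is known about this replacement for the *bounded* potentials that model polymer coils and micelles [2]. The simplest of them is the penetrable-sphere (PS) potential, equal to $\epsilon>0$ for $r<\sigma$ and to zero otherwise. Santos [3] obtained its first Sonine coefficients and found an effective collision frequency decaying as $T^{-3/2}\ln T$. The same approximation was later applied to the penetrable square well [4], and PS self-diffusion has been simulated in Ref. [5]. The approximation is a lower bound on the true coefficients, and we know of no estimate of its error for these models.

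At high temperature most collisions are grazing, so the Landau operator can be expected to appear. Grazing limits have been proved for the Lorentz gas with smooth scatterers [6] and with circular barriers, where a logarithm arises [7]. Le Bihan and Winter [8] proved convergence of the linearized operator on smooth test functions for decreasing potentials without jumps. Convergence on test functions, however, bounds a transport coefficient from below only. Expansions in inverse logarithms were developed formally for gauge plasmas by Arnold, Moore, and Yaffe [9].

The aim of this paper is to determine the *exact* coefficients at high temperature, with all logarithmic corrections and a proved remainder (Theorem 1), and to settle how the Sonine approximations approach them (Theorem 2). The missing upper bound comes from a dual variational principle of Thomson type; complementary bounds for transport coefficients go back at least to Ref. [10].

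## 2. Collision process for bounded potentials

We set $k_B=1$ and measure energies in a fixed unit, which is $\epsilon$ for PS. The letters $C$ and $c$ denote positive constants that may depend on the potential.

Let $\phi\not\equiv0$ be of class $C^2$, up to the endpoints, on each of the intervals delimited by finitely many radii $\sigma_j>0$. On those intervals assume
$$
|\phi|+|\phi'|+|\phi''|\le C(1+r)^{-3}.
$$
The jumps $\epsilon_j=\phi(\sigma_j^-)-\phi(\sigma_j^+)$ may have either sign. Let $\chi$ be the scattering angle at impact parameter $b$ and relative kinetic energy $E$. With $P_\ell$ the Legendre polynomials, put
$$
z=\sin^2\frac\chi2,\qquad q_\ell(E)=\pi\int_0^\infty[1-P_\ell(\cos\chi)]\,db^2,\qquad \lambda_\ell=\ell(\ell+1).
$$
In particular, $q_1=2\pi\int z\,db^2$. The straight-line deflections due to the jumps and to the regular part of the force are $B_j/E$ and $B_c/E$, where
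$$
B_j(b)=\frac{\epsilon_j\,b\,\mathbf 1_{b<\sigma_j}}{\sqrt{\sigma_j^2-b^2}},\qquad B_c(b)=-b\int_b^\infty\frac{\phi'(r)\,dr}{\sqrt{r^2-b^2}} .
$$
Omitting the terms with $\epsilon_j=0$, define
$$
\alpha=\sum_j\epsilon_j^2\sigma_j^2,\qquad
\beta=\sum_j\epsilon_j^2\sigma_j^2\Big(\ln\frac4{|\epsilon_j|}-\frac12+\operatorname{sgn}\epsilon_j\Big)+\int_0^\infty\Big[\Big(B_c+\sum_jB_j\Big)^2-\sum_jB_j^2\Big]db^2. \tag{1}
$$
If $\alpha=0$, then $\beta>0$ because the Abel transform is injective.

**Lemma 1.** *For all $E>0$,*
$$
z\le \frac CE,\qquad \Big|\frac2\pi E^2q_1(E)-\alpha\ln E-\beta\Big|\le CE^{-p}, \tag{2}
$$
*with $p=1/2$. For PS, any $p\in(0,1)$ is allowed.*

*Proof.* **A single step.** Take a step of unit radius and height $\pm1$, and let $y=E(1-b^2)$. A barrier reflects the particle if $y<1$, and then $z=y/E$. In all other cases the refraction law [3] gives
$$
z=\frac{(E-y)\big(\sqrt y-\sqrt{y\mp1}\big)^2}{E(E\mp1)} . \tag{3}
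$$
Thus $z\le1/E$. For $E>1$, the quantity $E^2\int z\,db^2$ equals $\frac12+I(E-1)$ for the barrier and $EI(E)/(E+1)$ for the well, where
$$
I(S)=\int_0^S(\sqrt{1+s}-\sqrt s)^2\Big(1-\frac sS\Big)ds .
$$
The substitution $s=\sinh^2t$ gives $\int_0^S(\sqrt{1+s}-\sqrt s)^2ds=\frac14\ln4S-\frac18+O(1/S)$. Also, $s(\sqrt{1+s}-\sqrt s)^2=\frac14+O(1/(1+s))$. Therefore
$$
4E^2\int z\,db^2=\ln4E-\tfrac12\pm1+O(E^{-1}\ln E). \tag{4}
$$
Since $q_1=\pi$ for a barrier with $E\le1$, this proves the PS statement.

For $y\ge2$, Eq. (3) also gives $E\chi=\pm b(1-b^2)^{-1/2}[1+O(1/y)]$. The range $y<2$ has $db^2$-measure $2/E$, and there $E|\chi|\le C\sqrt E$. Hence $E\chi$ differs from $\pm b(1-b^2)^{-1/2}$ by $O(E^{-1/2})$ in $L^1(db^2)$, and by $O(1/E)$ uniformly away from $b=1$.

**A general potential at large $E$.** The function $R(r)=r\sqrt{1-\phi(r)/E}$ is increasing on each interval of smoothness. Write $R_j^\pm=R(\sigma_j^\pm)=\sigma_j+O(1/E)$, and let $r_0$ be the distance of closest approach. In the orbit integral $\chi=\pi-2b\int_{r_0}^\infty dr/(r\sqrt{R^2-b^2})$, insert $dr/r=dR/R+\phi'\,dr/[2(E-\phi)]$. This gives $\chi=\sum_j\chi_j+\chi_c$, with
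$$
\chi_j=2\cdot\mathbf 1_{b<R_j^+}\Big[\sin^{-1}\min\Big(1,\frac b{R_j^-}\Big)-\sin^{-1}\frac b{R_j^+}\Big],\qquad
\chi_c=-b\int_{r_0}^\infty\frac{\phi'\,dr}{(E-\phi)\sqrt{R^2-b^2}} . \tag{5}
$$
The angle $\chi_j$ is that of a single step of radius $R_j^+$ at reduced energy $[E-\phi(\sigma_j^+)]/|\epsilon_j|$. By the previous paragraph, $E\chi_j-B_j$ is $O(E^{-1/2})$ in $L^1(db^2)$ and $O(1/E)$ away from $\sigma_j$.

In $E\chi_c$, use $R$ as the integration variable. Outside intervals of length $O(1/E)$ around the $\sigma_j$, the factor multiplying $b/\sqrt{R^2-b^2}$ is $-\phi'(R)+O(E^{-1}(1+R)^{-3})$. The exceptional intervals are covered at most twice, that factor is bounded on them, and so they contribute $O(E^{-1/2})$. Thus
$$
E\chi_c=B_c+O\big(E^{-1/2}(1+b)^{-2}\big),\qquad B_c=O\big((1+b)^{-2}\big).
$$
It follows that $|\chi|\le CE^{-1/2}$ and $4z=\chi^2[1+O(1/E)]$. Now expand $\int(E\chi)^2db^2$. The terms $\chi_j^2$ are given by Eq. (4). In each remaining term, at most one factor is unbounded near any given $b$, so the factors may be replaced by $B_j$ or $B_c$ at a cost $O(E^{-1/2})$. This yields Eq. (2).

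**Bounded $E$.** It suffices to show that $E^2q_1$ is bounded. If $b>KE^{-1/2}$ with $K$ large, the orbit stays in $r>b/2$, where there are no jumps and $(|\phi|+r|\phi'|)/E$ is small. Equation (5) then gives $|\chi|\le C/(Eb^2)$, whence $q_1\le C/E$. ∎

Three examples follow from Eq. (1).

- For PS, $\alpha=\sigma^2$ and $\beta=\sigma^2(\ln4+\frac12)$.
- For the penetrable square well, with jumps at $\sigma_1<\sigma_2$, the integral in Eq. (1) is $\epsilon_1\epsilon_2\big[(\sigma_1^2+\sigma_2^2)\ln\frac{\sigma_2+\sigma_1}{\sigma_2-\sigma_1}-2\sigma_1\sigma_2\big]$.
- For the Gaussian core $\epsilon e^{-r^2/\sigma^2}$, $\alpha=0$ and $\beta=\pi\epsilon^2\sigma^2/4$.

The higher cross sections are controlled by $q_1$, uniformly in $\ell$.

**Lemma 2.** *For $\ell\ge1$,*
$$
\frac{\lambda_\ell z}{1+4\lambda_\ell z}\le1-P_\ell(1-2z)\le\lambda_\ell z, \tag{6}
$$
*the lower bound holding for $z\le\frac12$. Consequently, there is an $E_0\ge1$ such that*
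$$
q_\ell\le\tfrac12\lambda_\ell q_1\quad(E>0),\qquad q_\ell\ge\frac{\frac12\lambda_\ell q_1}{1+C\lambda_\ell/E}\quad(E\ge E_0). \tag{7}
$$

*Proof.* On $[-1,1]$ one has $|P_\ell'|\le\lambda_\ell/2$ and $|P_\ell''|\le\lambda_\ell^2/8$. The first inequality gives the upper bound. Taylor's formula gives $1-P_\ell\ge\lambda_\ell z(1-\lambda_\ell z/4)$, which suffices if $\lambda_\ell z\le2$. If $\lambda_\ell z\ge2$ and $z\le\frac12$, then $\ell^2\sin^2\chi\ge2$. Bernstein's inequality $P_\ell(\cos\chi)^2\le2/(\pi\ell\sin\chi)$ [11, Theorem 7.3.3] then gives $|P_\ell|<3/4$, which again suffices. Integration over $b^2$, with $z\le C/E$, proves Eq. (7). ∎

## 3. Transport coefficients

### 3.1. Variational formulation and high-temperature law

Let $m$ be the particle mass and $n$ the number density. Velocities are measured in units of $\sqrt{T/m}$, and $M(v)=(2\pi)^{-3/2}e^{-v^2/2}$. Angular brackets denote the average over two independent Maxwellian velocities $v$ and $v_*$. We write $u=v-v_*$ and $x=u^2/4$, so that $E=Tx$.

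The shear viscosity $\eta$, thermal conductivity $\kappa$, and self-diffusion coefficient $D$ are treated together by means of the following data.

| $X$ | $\psi$ | $l$ | $\theta$ |
|---|---|---|---|
| $\eta$ | $v_1v_2$ | 2 | 1 |
| $\kappa$ | $v_1(v^2-5)/2$ | 1 | 1 |
| $D$ | $v_1$ | 1 | 0 |

A function $h(v)$ is *admissible* if it is a radial function times the spherical harmonic, of degree $l$, contained in $\psi$. For $\kappa$ we also require $\langle v_1h\rangle=0$. With $h$ we associate
$$
H=\frac{h(v)+\theta h(v_*)}{\sqrt{1+\theta}} .
$$
Its component of degree $\ell$ in the direction $\hat u$, at fixed $|u|$ and $v+v_*$, is denoted by $H_\ell$. Likewise, $G$ and $G_\ell$ are associated with a function $g$.

By the Funk–Hecke formula, the quadratic form of the linearized Boltzmann operator ($\theta=1$) or of the Boltzmann–Lorentz operator ($\theta=0$) is $n\sqrt{T/m}\,\mathcal B_T(h)$, where
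$$
\mathcal B_T(h)=\sum_{\ell\ge1}\big\langle|u|\,q_\ell(Tx)H_\ell^2\big\rangle .
$$
The standard maximum principle [1] reads
$$
\eta=\sqrt{mT}\,F,\quad \kappa=\sqrt{T/m}\,F,\quad D=\frac{\sqrt{T/m}}n\,F,\qquad F(T)=\sup_h\{2\langle\psi h\rangle-\mathcal B_T(h)\}, \tag{8}
$$
with $h$ running over admissible polynomials. Restriction to the first $N$ of them gives the Sonine approximation $[X]_N$. The exact coefficient is $X=\lim_N[X]_N$.

Upper bounds rest on the following observation. If functions $Y_\ell$ satisfy $\sum_{\ell\ge1}\langle Y_\ell G_\ell\rangle=\langle\psi g\rangle$ for every admissible polynomial $g$, then completing the square gives
$$
F(T)\le\sum_{\ell\ge1}\Big\langle\frac{Y_\ell^2}{|u|\,q_\ell(Tx)}\Big\rangle . \tag{9}
$$

For a weight $w(x)$, introduce the Landau form and its variational value,
$$
\mathcal F_w(h,g)=\sum_\ell\lambda_\ell\big\langle w|u|^{-3}H_\ell G_\ell\big\rangle,\qquad \Phi[w]=\sup_h\{2\langle\psi h\rangle-\mathcal F_w(h)\},
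$$
where $\mathcal F_w(h)=\mathcal F_w(h,h)$ and $h$ is as in Eq. (8). The case $w=1$ is the linearized Landau operator of a one-component plasma. Its first Sonine value is $\Phi_1=\langle\psi^2\rangle^2/\mathcal F_1(\psi)$, which equals $5\sqrt\pi$, $75\sqrt\pi/4$, and $6\sqrt\pi$ for $\eta$, $\kappa$, and $D$. We define the pure numbers $f_X=\Phi[1]/\Phi_1$.

**Theorem 1.** *There are probability measures $\mu_\eta,\mu_\kappa,\mu_D$ on the real line, independent of the potential, with supports bounded below and with finite moments of all orders, such that the following holds. Put*
$$
\Lambda=\alpha\ln T+\beta,\qquad W_X=f_X\int\frac{d\mu_X(s)}{\Lambda+\alpha s}.
$$
*Then, as $T\to\infty$, with $p$ as in Lemma 1,*
$$
\begin{aligned}
\eta&=\frac54\sqrt{\frac m\pi}\;T^{5/2}\,W_\eta\,[1+O(T^{-p})],\\
\kappa&=\frac{75}{16\sqrt{\pi m}}\;T^{5/2}\,W_\kappa\,[1+O(T^{-p})],\\
D&=\frac3{2n\sqrt{\pi m}}\;T^{5/2}\,W_D\,[1+O(T^{-p})].
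\end{aligned}\tag{10}
$$
*If the potential is continuous, $W_X=f_X/\beta$. If it has a jump, then for every $K$*
$$
W_X=f_X\sum_{k=0}^{K-1}\frac{(-\alpha)^ks_k}{\Lambda^{k+1}}+O(\Lambda^{-K-1}),\qquad s_k=\int s^k\,d\mu_X . \tag{11}
$$

### 3.2. Estimates for the Landau forms

Define
$$
A_w(u)=\frac{w(x)}{4|u|}(\mathbb I-\hat u\hat u),\qquad a_w=A_w*M,\qquad J_w[h]=A_w*(M\nabla h).
$$
Since $\lambda_\ell$ is the eigenvalue of $-\Delta_{\hat u}$, we have $\mathcal F_w(h)=\langle w|u|^{-3}|u\times\nabla_uH|^2\rangle$. Hence
$$
\mathcal F_w(h,g)=\int M\,\nabla g\cdot\big(a_w\nabla h-\theta J_w[h]\big)\,dv, \tag{12}
$$
and $|\mathcal F_w(h)|\le2\int M\nabla h\cdot a_{|w|}\nabla h$.

The matrix $a_w$ has a radial eigenvalue $a_\parallel$ and a double transverse eigenvalue $a_\perp$, given by
$$
a_\parallel=\frac14\int M(v_*)\,w\,\frac{|\hat v\times v_*|^2}{|u|^3}\,dv_*,\qquad a_\parallel+2a_\perp=\frac12\int M(v_*)\frac w{|u|}\,dv_* .
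$$
Because $|\hat v\times v_*|\le|u|$, these integrals converge even for $w=x^{-p}$. For large $|v|$ the region $|v_*|>|v|/2$ is exponentially negligible, and elsewhere $|u|\asymp|v|$. For $w=1$ this gives $a_\parallel\sim1/(2|v|^3)$ and $a_\perp\sim1/(4|v|)$. It also gives the matrix inequalities
$$
a_{x^{-p}}\le Ca_1,\qquad a_{\mathbf 1_{x\ge1}}\ge ca_1,\qquad a_{1+\ln_+x}\asymp\ln(e+v^2)\,a_1, \tag{13}
$$
since on bounded sets all these matrices are continuous and positive definite.

Let $\mathcal H$ be the space of admissible functions for which $\|h\|^2=\int M\nabla h\cdot a_1\nabla h$ is finite. Put $\omega=(1+v^2)^{1/2}$. The transverse part of the norm is $\int Ma_\perp l(l+1)h^2/v^2$ with $l\ge1$, so
$$
\|h\|^2\ge c\int M\omega^{-3}(h^2+|\nabla h|^2). \tag{14}
$$
Thus $M\nabla h\in L^1\cap L^2$. If $|w|\le C(1+|\ln x|)$, then $A_w\in L^2+L^\infty$ and
$$
\sup_v|J_w[h]|\le C\|h\|. \tag{15}
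$$

We use one known result on the Landau operator [12, Lemma 5]: for $\theta=1$, $\mathcal F_1(h)\ge c\|h\|^2$ whenever $h$ is orthogonal in $L^2(M)$ to $1$, $v$, and $v^2$. For $\theta=0$ the same inequality is immediate from Eq. (12). Therefore $\mathcal F_1$ is an equivalent scalar product on $\mathcal H$.

Polynomials are dense in $\mathcal H$. They are also dense when $a_1$ is replaced by $a_w$ with $w$ as in the next lemma. To see this, cut off radially, which is harmless by Eq. (14), then mollify and expand in Hermite polynomials.

Finally, $\psi$ is a Hermite polynomial, so $\langle\psi g\rangle=\int M\xi_0\cdot\nabla g$ with $\xi_0=\nabla\psi/\deg\psi$.

**Lemma 3.** *Let $0\le w\le C_0(1+\ln_+x)$, with $w\ge\frac12$ for $x\ge1$. Let $\xi$ be a vector field with $\int M\omega^k|\xi|^2<\infty$ for all $k$; in the case of $\kappa$, assume also $\int M\xi_1=0$. Suppose that $h$ is admissible, has finite $a_w$-norm, and satisfies*
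$$
\mathcal F_w(h,g)=\int M\xi\cdot\nabla g
$$
*for all $g$ of the same class. Then $\int M\omega^k(h^2+|\nabla h|^2)\le C_k$ for every $k$. If $\xi=\xi_0$, also $\int M\omega^k|\nabla^2h|^2\le C_k$. The constants depend only on $k$, $C_0$, $\xi$, and a bound on $\|h\|$.*

*Proof.* Write $a=a_w$ and $J=J_w[h]$. In the case of $\kappa$ both sides of the equation vanish for $g=v_1$, so the constraint on $g$ may be dropped. Choose $g=\zeta^2h$ with $\zeta=\min(\omega,L)^k$. Equation (12) gives
$$
\int M\nabla(\zeta h)\cdot a\nabla(\zeta h)=\int M(\xi+\theta J)\cdot\nabla(\zeta^2h)+\int Mh^2a_\parallel|\nabla\zeta|^2 .
$$
By Eqs. (13) and (14), the left side is at least $cZ^2$, where
$$
Z^2=\int M\omega^{-3}\big(\zeta^2h^2+|\nabla(\zeta h)|^2\big)<\infty .
$$
The first term on the right is at most $C_kZ$, by Eq. (15) and the Cauchy–Schwarz inequality. In the second term, $a_\parallel|\nabla\zeta|^2\le C_k\omega^{-4}\zeta^2$. Splitting at a large radius bounds that term by $\frac c2Z^2+C_k\|h\|^2$. Hence $Z\le C_k$, and $L\to\infty$ proves the first claim.

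Now let $\xi=\xi_0$. By rotational invariance the equation holds for arbitrary smooth test functions of compact support. Since $A_wu=0$, we have $\nabla\cdot a=-av$, and the equation becomes
$$
-a:\nabla^2h+2(av)\cdot\nabla h+\theta(\nabla\cdot J-v\cdot J)=\psi . \tag{16}
$$
Here $\nabla\cdot A_w=-wu/(2|u|^3)$ belongs to $L^1+L^\infty$, so $\nabla\cdot J$ is bounded in $L^2+L^\infty$. Both $a$ and $\nabla a=A_w*\nabla M$ are bounded. The interior $H^2$ estimate [13, Theorem 8.8] therefore controls $\nabla^2h$ on $|v|\le1$. For $r=|v|>1$,
$$
a:\nabla^2h=a_\parallel\partial_r^2h+a_\perp\big[2r^{-1}\partial_rh-l(l+1)r^{-2}h\big],\qquad a_\parallel\ge c\,\omega^{-3}.
$$
So Eq. (16) expresses $\partial_r^2h$ in terms already estimated. The other entries of the Hessian are bounded by $C(|h|+|\nabla h|)$. ∎

### 3.3. Proof of Theorem 1

**Step 1: the measures.** Write $\mathcal F_{\ln x}=\mathcal F_{1+\ln_+x}-\mathcal F_{1+\ln_-x}$. The second form is bounded on $\mathcal H$ by Eq. (13). By Eqs. (12) and (15), the first equals $\int M\nabla h\cdot a_{1+\ln_+x}\nabla h+O(\|h\|^2)$. Thus $\mathcal F_{\ln x}$ is a closed form, bounded below, with the polynomials as a core. It defines a self-adjoint operator $\mathcal S\ge-s_*$, with $s_*>0$, on $(\mathcal H,\mathcal F_1)$.

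Let $h_0\in\mathcal H$ solve $\mathcal F_1(h_0,g)=\langle\psi g\rangle$. Let $\mu_X$ be the normalized spectral measure of $\mathcal S$ in the vector $h_0$. For $0\le\delta\le1/(2s_*)$, we have $\mathcal F_{1+\delta\ln x}\ge\frac12\mathcal F_1$ and
$$
\Phi[1+\delta\ln x]=\mathcal F_1\big(h_0,(1+\delta\mathcal S)^{-1}h_0\big)=\Phi[1]\int\frac{d\mu_X(s)}{1+\delta s}. \tag{17}
$$

Let $\mathcal D\subset\mathcal H$ consist of the functions with $\int M\omega^k(h^2+|\nabla h|^2)<\infty$ for all $k$. Lemma 3 gives $h_0\in\mathcal D$. If $h\in\mathcal D$, then $\mathcal F_{\ln x}(h,g)=\int M\xi\cdot\nabla g$ with $\xi=a_{\ln x}\nabla h-\theta J_{\ln x}[h]$. This field meets the hypotheses of Lemma 3, and the functional is continuous on $\mathcal H$. Hence $h$ lies in the domain of $\mathcal S$, and Lemma 3 with $w=1$ shows that $\mathcal Sh\in\mathcal D$. All moments are therefore finite, and they are given by the recursion
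$$
\mathcal F_1(h_k,g)=\mathcal F_{\ln x}(h_{k-1},g),\qquad s_k=\mathcal F_1(h_0,h_k)/\Phi[1]. \tag{18}
$$
Equation (11) follows from the finite geometric series, because $\Lambda+\alpha s\ge\Lambda/2$ on the support of $\mu_X$ for large $T$.

**Step 2: the physical weights.** Put $\delta=\alpha/\Lambda$, which tends to zero, and define
$$
c_T=\frac{4\pi\Lambda}{T^2},\qquad w_T(x)=\frac{2E^2q_1(E)}{\pi\Lambda}\bigg|_{E=Tx},\qquad \tilde w_T=w_T\mathbf 1_{Tx\ge E_0}.
$$
Then $\frac12|u|q_1=c_Tw_T|u|^{-3}$. By Lemma 1, both $w=w_T$ and $w=\tilde w_T$ satisfy
$$
|w-1-\delta\ln x|\le C(Tx)^{-p}.
$$
For $\tilde w_T$ this uses $|\alpha\ln E+\beta|\le CE^{-p}$ when $E<E_0$. By Eq. (13), $|\mathcal F_w-\mathcal F_{1+\delta\ln x}|\le CT^{-p}\mathcal F_1$. Consequently, for both weights and large $T$,
$$
\mathcal F_w\ge\tfrac14\mathcal F_1,\qquad \Phi[w]=\Phi[1+\delta\ln x]\,[1+O(T^{-p})]\asymp1 . \tag{19}
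$$
Moreover, $\tilde w_T$ satisfies the hypotheses of Lemma 3 with $C_0$ independent of $T$.

**Step 3: lower bound.** The first inequality in Eq. (7) says that $\mathcal B_T\le c_T\mathcal F_{w_T}$. Hence
$$
c_TF(T)\ge\Phi[w_T]. \tag{20}
$$

**Step 4: upper bound.** Let $h$ be the solution of $\mathcal F_{\tilde w_T}(h,g)=\langle\psi g\rangle$, which exists by the Lax–Milgram theorem. It satisfies $\mathcal F_{\tilde w_T}(h)=\Phi[\tilde w_T]$ and $\|h\|\le C$. Its equation says precisely that
$$
Y_\ell=\lambda_\ell\,\tilde w_T\,|u|^{-3}H_\ell
$$
may be used in Eq. (9). These functions vanish for $E<E_0$, so the second inequality in Eq. (7) applies wherever it is needed. It gives
$$
c_TF(T)\le\Phi[\tilde w_T]+C\big\langle\tilde w_T|u|^{-3}E^{-1}(\Delta_{\hat u}H)^2\big\rangle . \tag{21}
$$
On the support of $\tilde w_T$ we have $E^{-1}\le(Tx)^{-p}$. Also, $|\Delta_{\hat u}H|\le C(|u||\nabla_uH|+|u|^2|\nabla_u^2H|)$. Since $1+2p<3$,
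$$
\int M(v_*)(1+\ln_+x)\,|u|^{-1-2p}(1+u^2)\,dv_*\le C\omega(v)^2 .
$$
The last term in Eq. (21) is thus at most
$$
CT^{-p}\int M\omega^2\big(|\nabla h|^2+|\nabla^2h|^2\big),
$$
which is $O(T^{-p})$ by Lemma 3.

Combining Eqs. (17) and (19)–(21), we obtain
$$
F(T)=\frac{T^2\,\Phi_1}{4\pi}\,W_X\,[1+O(T^{-p})].
$$
Insertion into Eq. (8) gives Eq. (10). ∎

### 3.4. Accuracy of the Sonine approximations

Let $\Phi_N$ be the value of $\Phi[1]$ when only the first $N$ polynomials are used.

**Theorem 2.** *(a) For every potential of Sec. 2 and every $N$,*
$$
\lim_{T\to\infty}\frac{[X]_N}{X}=\frac{\Phi_N}{\Phi[1]}<1 .
$$
*(b) For PS, $X$ is finite at every temperature, and*
$$
\lim_{N\to\infty}\ \sup_{T>0}\Big(1-\frac{[X]_N}{X}\Big)=0 .
$$

*Proof of (a).* For a fixed polynomial $h$, Eq. (7) and the estimates of Steps 2 and 4 give $\mathcal B_T(h)/c_T\to\mathcal F_1(h)$. Together with Theorem 1, this identifies the limit.

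If the limit were 1, then $h_0$ would be a polynomial, of degree $d$ say, solving Eq. (16) with $w=1$. For a polynomial, $\nabla\cdot J$ and $v\cdot J$ are bounded; for the latter use $A_1v=A_1v_*$. By the asymptotics of $a_\parallel$ and $a_\perp$, the local part of Eq. (16) maps a leading term $r^d$ to
$$
\big[\tfrac12d+\tfrac14l(l+1)+o(1)\big]\,r^{d-3}.
$$
So the left side of Eq. (16) either is bounded or grows with exponent exactly $d-3$. This is impossible, because $\deg\psi$ is positive and has the same parity as $d$.

*Proof of (b).* Set $\sigma=1$ and let $T=0$ stand for HS, for which $q_\ell=\pi$. The reflected orbits have $z$ uniformly distributed on $[0,\min(1,1/E)]$. Hence Eq. (6) gives, uniformly in $\ell\ge1$,
$$
c(1+E)^{-2}\le q_\ell(E)\le2\pi . \tag{22}
$$
By Eq. (3), $Ez\le\min(y,1/y)$ for all $y$, and $Ez\ge\frac18\min(y,1/y)$ for $y\le E/2$. For $E\ge4$, Eq. (6) therefore yields
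$$
q_\ell(E)\asymp\frac1E\int_0^E\min\Big\{1,\frac{\lambda_\ell}E\min(y,1/y)\Big\}dy .
$$
Here the range $y>E/2$ is controlled because the integrand is nonincreasing for $y\ge1$. Together with Eq. (22), this shows that
$$
q_\ell(E)\le Cq_\ell(E')\qquad\text{if }\tfrac12\le E/E'\le2, \tag{23}
$$
uniformly in $\ell$.

Suppose that $F(T_0)<\infty$. The Riesz theorem, applied in the completion of the polynomials under $\mathcal B_{T_0}$, provides components $H_\ell^0$ such that $Y_\ell=|u|q_\ell(T_0x)H^0_\ell$ may be used in Eq. (9). Thus
$$
F(T)\le\sum_{\ell\ge1}\Big\langle|u|\,\frac{q_\ell(T_0x)^2}{q_\ell(Tx)}\,(H_\ell^0)^2\Big\rangle, \tag{24}
$$
with equality at $T=T_0$.

For $T_0=0$, $H^0$ comes from the usual HS solution $h^0\in L^2(M)$, and $\int M\omega^k(h^0)^2<\infty$ for all $k$. Indeed, the HS operator has the form $\nu_{\rm HS}-\mathcal K$, where $\nu_{\rm HS}\asymp\omega$ and $\mathcal K$ is bounded on each $L^2(\omega^kM)$ by Grad's kernel estimates [14]. So $h^0=(\psi+\mathcal Kh^0)/\nu_{\rm HS}$ gains a power of $\omega$ at each iteration. Equations (22) and (24) then show that $F(T)$ is finite for every $T$.

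Each $q_\ell$ is continuous in $E$. Dominated convergence in Eq. (24), justified by Eq. (22) at $T_0=0$ and by Eq. (23) at $T_0>0$, shows that $F$ is upper semicontinuous. As a supremum of continuous functions it is also lower semicontinuous. By (a), the ratios $[X]_N/X$ thus extend to continuous functions on the compact interval $[0,\infty]$. They increase pointwise to 1, and Dini's theorem makes the convergence uniform. ∎

### 3.5. Explicit bounds and the collision frequency

By Eq. (2), the Chapman–Cowling integrals $\Omega^{(i,s)}$, $i=1,2$, are proportional to $i\,\Gamma(s)[\Lambda+\alpha\Gamma'(s)/\Gamma(s)]$, with a common factor and relative error $O(T^{-p})$. Suppose $\alpha>0$ and let $\gamma$ be Euler's constant. Put $t=\Lambda/\alpha+1-\gamma$ for $\eta$ and $\kappa$, and $t=\Lambda/\alpha-\gamma$ for $D$.

Then $[X]_1$ is given by Eq. (10) with $W_X$ replaced by $1/(\alpha t)$; for the PS viscosity this reproduces the asymptote of Ref. [3]. The standard second-order formulas [1] give the lower bound $[X]_2=[X]_1(1-\Delta_X)^{-1}[1+O(T^{-p})]$, where
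$$
\Delta_\eta=\frac{3(3t-2)^2}{t(205t-24)},\qquad \Delta_\kappa=\frac{(3t-2)^2}{t(45t-8)},\qquad \Delta_D=\frac{(3t-2)^2}{t(59t+8)} .
$$
As $t\to\infty$ one recovers the classical two-polynomial plasma factors [1, 15]. By Theorem 2(a),
$$
\lim_{T\to\infty}\frac{X}{[X]_1}=f_X,\qquad f_\eta>\frac{205}{178},\qquad f_\kappa>\frac54,\qquad f_D>\frac{59}{50}. \tag{25}
$$
The numerical values $f_\eta\simeq1.158$ and $f_D\simeq1.190$ have been reported for the Landau operator in Ref. [16]. None of our proofs relies on them.

For PS, Ref. [3] defines the collision frequency $\nu=nT/\eta$ and the scale $\nu_0=\frac{16}5n\sigma^2\sqrt{\pi\epsilon/m}$. With $T^*=k_BT/\epsilon$, Theorem 1 gives
$$
\frac{\nu(T^*)}{\nu_0}=\frac{{T^*}^{-3/2}}{4f_\eta}\Big[\ln4T^*+\frac12+s_1+O\Big(\frac1{\ln T^*}\Big)\Big], \tag{26}
$$
where $s_1$ is the mean of $\mu_\eta$. The amplitude $\frac14$ found in Ref. [3] must therefore be divided by $f_\eta$.

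## 4. Application to the Fourier and Couette flows

Consider the gas between plates at $y=0$ and $y=L$, described by the Navier–Stokes equations without boundary layers. In the Fourier flow, $\kappa(T)\,\partial T/\partial y$ is constant. Let the wall temperatures $T_1$ and $T_2$ tend to infinity with a fixed ratio. By Eqs. (10) and (11), every potential of Sec. 2 leads to the same limiting profile,
$$
T(y)^{7/2}=\Big[T_1^{7/2}+\big(T_2^{7/2}-T_1^{7/2}\big)\frac yL\Big]\,[1+O(1/\ln T_1)] .
$$

In the Couette flow the walls have temperature $T_0$ and velocities $\pm U$. The energy balance is $\kappa\,dT=-\eta\,U_x\,dU_x$, where $U_x$ is the flow velocity. Theorem 1 gives
$$
T-T_0=\frac{2m}{15}\,\frac{f_\eta}{f_\kappa}\,(U^2-U_x^2)\,[1+O(1/\ln T_0)] .
$$
The first Sonine approximation omits the factor $f_\eta/f_\kappa$, which also multiplies the Prandtl number $2/3$. With Eq. (25) and the reported value of $f_\eta$, this factor is below $0.93$.

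## 5. Concluding remarks

The first Sonine analysis of penetrable spheres left several questions open. (i) Is its temperature law correct? (ii) Are its amplitudes correct? (iii) What are the corrections? (iv) Which features of the potential matter? (v) Can the Sonine method be trusted over the whole temperature range?

The answers are as follows.

1. The law $T^{5/2}/\ln T$ holds for the exact coefficients.
2. The amplitudes are too small by the Landau factors in Eq. (25), and no finite Sonine order repairs them completely.
3. All logarithmic corrections are summed by Eq. (10), leaving a remainder that decays as a power of $T$.
4. To that accuracy only $\alpha$ and $\beta$ matter. The logarithm is present exactly when the potential has a jump.
5. For PS, any prescribed relative accuracy is reached at some Sonine order that works for all temperatures at once.

These statements concern the Boltzmann equation, so the low-density limit is taken before $T\to\infty$. The constants $f_X$ and $s_k$ are characterized by the potential-independent equations (18) but are not obtained in closed form. Theorem 2(b) gives no rate of convergence, and we have not recomputed the maximum of $\nu(T^*)$ at intermediate temperature.
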